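\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\title[A short proof of completeness for Sobolev metrics]
{A Short Proof of Completeness for Sobolev Metrics on the Space of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of a theorem of Bruveris. For a Sobolev metric of order $n\geq 2$ with constant coefficients, the space $\cI^n(S^1,\R^d)$ of Sobolev immersions is metrically and geodesically complete, distances within a connected component are realized by geodesics, and the shape space is a complete length space. The key observation is that along any path of curves the pair $(c',|c'|)$ solves a linear differential equation whose coefficient is controlled by the metric. The main estimate then follows from Gronwall's inequality in the Banach algebra $H^k(S^1)$.
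\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the proof of the completeness theorem of Bruveris \cite{Bruveris2015} for Sobolev metrics on closed curves. These are the Riemannian metrics
\begin{equation}
\label{eq:metric}
G_c(h_1,h_2)=\sum_{k=0}^n a_k\int_{S^1}\langle D_s^kh_1,D_s^kh_2\rangle\ud s\,,
\end{equation}
where $c:S^1\to\R^d$ is an immersion, $D_s=|c'|^{-1}\p_\theta$ and $\mathrm ds=|c'|\ud\theta$. \emph{Throughout the paper $n\geq2$, and the $a_k\geq0$ are constants with $a_0,a_n>0$.} The theorem makes four assertions about the space $\cI^n$ of immersions of class $H^n$.
\begin{enumerate}
\item[(A)] The geodesic distance on $\cI^n$ is complete.
\item[(B)] Geodesics exist for all time.
\item[(C)] The distance from a curve to another curve, or more generally to a weakly closed set, is realized by a geodesic whenever it is finite.
\item[(D)] The quotient of $\cI^n$ by reparametrizations is a complete length space, in which optimal reparametrizations and minimizing geodesics exist.
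\end{enumerate}
For plane curves (B) is due to Bruveris, Michor and Mumford \cite{BMM2014}, (A) was observed by Bauer and Harms \cite{BH2015}, and minimizing geodesics were found by Nardi, Peyr\'e and Vialard \cite{NPV2016}. The theorem has since been extended to length-weighted metrics \cite{BMA2017}, manifold-valued curves \cite{BMM2023}, metrics of fractional order \cite{BHM2024} and curvature-weighted metrics on surfaces \cite{BMW2025}.

The proof in \cite{Bruveris2015} and its extensions follow a common plan, which is stated abstractly in \cite[Thm.~2.1]{BMW2025}. One shows that on each metric ball $|c'|$ is bounded below and $G$ dominates the flat $H^n$-norm, and that the path energy is weakly lower semicontinuous. We keep this plan. The work lies in verifying these properties, and this is what we shorten.

In \cite{BMM2014,Bruveris2015} the comparison of norms is reached in stages. First the length of the curve is bounded above and below, and then $\log|c'|$ is bounded. Next the variations of $D_s^kc$ and $D_s^k|c'|$ are computed and their leading terms isolated, in order to bound these quantities in $L^\infty$ and in $L^2$. Finally $\p_\theta^n$ is expanded in powers of $D_s$. The closest argument to ours is that of Bauer, Heslin and Maor \cite{BHM2024}, who bound the length and then estimate the unit tangent and the speed in flat Sobolev norms, using product estimates and Gronwall's inequality. The idea of working in flat norms and raising the order step by step should be credited to them.

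\subsection{Contributions}

Let $c(t)$ be a path of curves and set $u=D_s\dot c$. Then
\begin{equation}
\label{eq:linear}
\p_t c'=|c'|\,u\,,\qquad \p_t|c'|=\langle c',u\rangle\,.
\end{equation}
Both formulas are familiar; see, e.g., \cite{MM2007}. Our observation is that, with $|c'|$ regarded as a separate unknown, they form a closed \emph{linear} system for the pair $(c',|c'|)$. A linear system can be estimated in any Banach algebra, with no need to distinguish leading terms from lower order ones. By contrast, the equation $\p_tv=u-\langle u,v\rangle v$ for the unit tangent $v$ is quadratic.

In Sect.~\ref{sec:estimates} we obtain the comparison of norms from \eqref{eq:linear} by one short induction, carried out directly on $\cI^n$. No other variational formula is needed. Neither are preliminary bounds for the length, the unit tangent or the curvature. Statements (A) and (B) follow in Sect.~\ref{sec:completeness} in the usual way.

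In Sect.~\ref{sec:minimizers} we prove (C). Here the point is that the energy itself bounds all arc length derivatives of the velocity, so that their weak limits can be identified as distributions. The Arzel\`a--Ascoli theorem then replaces the fractional Sobolev spaces and the Aubin--Dubinskii lemma used in \cite{Bruveris2015}.

In Sect.~\ref{sec:shape} we check directly that reparametrization orbits are sequentially weakly closed, so that (C) applies to them. This gives (D). The Hausdorff property of shape space, which \cite{Bruveris2015} obtains by adapting \cite{CMM1991}, is now a consequence.

Altogether we recover Thms.~4.3, 5.2, 6.6 and 6.8 of \cite{Bruveris2015}, and we indicate the consequences for smooth curves in two corollaries. Apart from textbook analysis, we use only the standard facts about Sobolev spaces stated in Sects.~\ref{sec:curves} and \ref{sec:quotient}.

\section{Background and Notation}

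\subsection{Sobolev Immersions}
\label{sec:curves}

Let $S^1=\R/2\pi\mathbb Z$ and $I=[0,1]$. A prime denotes the derivative in $\theta\in S^1$ and a dot the derivative in $t\in I$. We write $H^k$ for the Sobolev space of scalar or $\R^d$-valued functions on $S^1$, with the norm
\[
\|h\|_{H^k(d\theta)}^2=\sum_{i=0}^k\int_{S^1}|\p_\theta^ih|^2\ud\theta\,.
\]
The space $H^1$ embeds continuously into the H\"older space $C^{0,1/2}$, and
\begin{equation}
\label{eq:algebra}
\|fg\|_{H^k(d\theta)}\leq C_k\|f\|_{H^k(d\theta)}\|g\|_{H^k(d\theta)}\qquad\text{for }k\geq1\,;
\end{equation}
see \cite{AF2003}. In particular
\[
\cI^n=\cI^n(S^1,\R^d)=\{c\in H^n(S^1,\R^d)\,:\,c'(\theta)\neq0\text{ for all }\theta\}
\]
is open in $H^n$.

If $f\in H^{n-1}$ is positive, then $f^\alpha\in H^{n-1}$ for all $\alpha\in\R$ by the chain rule. By \eqref{eq:algebra} the binomial series for $(f+g)^\alpha=f^\alpha(1+g/f)^\alpha$ converges in $H^{n-1}$ for small $g$, so $f^\alpha$ depends smoothly on $f$. Taking $f=\langle c',c'\rangle$, we see that $c\mapsto|c'|^{\pm1}$ are smooth maps $\cI^n\to H^{n-1}$. Hence for $0\leq k<n$ the operator $D_s:H^{k+1}\to H^k$ is bounded and depends smoothly on $c$, and $G$ is a smooth map from $\cI^n$ into the bounded bilinear forms on $H^n$. For $c\in\cI^n$ and $0\leq k\leq n$ we set
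\[
\|h\|_{H^k(ds)}^2=\sum_{i=0}^k\int_{S^1}|D_s^ih|^2\ud s\,,\qquad |h|_c=\sqrt{G_c(h,h)}\,.
\]

\subsection{Paths and Distance}
\label{sec:paths}

The length and the energy of a path,
\[
L(c)=\int_0^1|\dot c|_c\ud t\,,\qquad E(c)=\int_0^1|\dot c|_c^2\ud t\,,
\]
are continuous on the open subset $H^1(I,\cI^n)$ of the Hilbert space $H^1(I,H^n)$, and $L^2\leq E$. The geodesic distance $\dist(c_0,c_1)$ is the infimum of $L$ over piecewise smooth paths from $c_0$ to $c_1$. It is finite exactly when the two curves lie in the same connected component.

Every $H^1$-path is an $H^1$-limit of polygonal paths with the same endpoints, and a polygonal path can be reparametrized so that $|\dot c|_c$ is constant. Therefore
\begin{equation}
\label{eq:inf}
\dist(c_0,c_1)=\inf L=\inf\sqrt E\,,
\end{equation}
whether the infima are taken over piecewise smooth paths or over $H^1$-paths.

We denote the open metric ball by $B(c_0,r)$. Each of its points is reached from $c_0$ by a piecewise smooth path of length less than $r$, and every such path stays in the ball.

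\subsection{Interpolation Inequalities}

The next lemma combines two classical inequalities, Agmon's inequality and the interpolation of intermediate derivatives; for the latter compare \cite[Lem.~2.15]{BMM2014}. What matters is that the constants do not depend on the curve, not even through its length.

\begin{lemma}
\label{lem:interpolation}
Let $K^2=(n+1)/\min(a_0,a_n)$. For all $c\in\cI^n$ and $h\in H^n$,
\[
\|D_sh\|_{L^\infty}\leq\|h\|_{H^n(ds)}\leq K|h|_c\,.
\]
\end{lemma}

\begin{proof}
Set $b_k=\|D_s^kh\|_{L^2(ds)}$. Each component $f$ of $D_sh$ vanishes at a point $\theta_0$ where the corresponding component of $h$ is maximal. Thus
\[
f(\theta)^2=2\int_{\theta_0}^\theta f\,D_sf\ud s\leq\int_{S^1}f^2+(D_sf)^2\ud s\,,
\]
and summing over the components gives $|D_sh(\theta)|^2\leq b_1^2+b_2^2$. This is the first inequality.

For $0<k<n$, integration by parts and Cauchy--Schwarz give $b_k^2\leq b_{k-1}b_{k+1}$, so $2b_k\leq b_{k-1}+b_{k+1}$. A convex sequence is largest at an endpoint. Hence $b_k^2\leq\max(b_0^2,b_n^2)\leq|h|_c^2/\min(a_0,a_n)$ for all $k$, which gives the second inequality.
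\end{proof}

\section{Estimates on Metric Balls}
\label{sec:estimates}

The following proposition is the heart of the paper.

\begin{proposition}
\label{prop:main}
For each metric ball $B=B(c_0,r)$ in $\cI^n$ there is a constant $C$ such that
\[
C^{-1}\leq|c'|\leq C\qquad\text{and}\qquad\|h\|_{H^n(d\theta)}\leq C|h|_c
\]
for all $c\in B$ and $h\in H^n$.
\end{proposition}

\begin{proof}
We write $\lesssim$ for an inequality up to a constant depending only on $G$, $c_0$ and $r$. Let $c(t)$ be any piecewise smooth path with $c(0)=c_0$ and $L(c)<r$, and set $\rho=|c'|$ and $u=D_s\dot c$. Then $c'$ and $\rho$ are piecewise smooth paths in $H^{n-1}$, and they satisfy \eqref{eq:linear}. Indeed, $\p_tc'=\rho u$ by the definition of $u$, and so $\p_t\rho=\langle c',\p_tc'\rangle/\rho=\langle c',u\rangle$.

By \eqref{eq:linear} and Lem.~\ref{lem:interpolation} we have $|\p_t\log\rho|\leq|u|\leq K|\dot c|_c$. Integrating in $t$, we obtain the first assertion in the form
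\begin{equation}
\label{eq:speed}
e^{-Kr}|c_0'|\leq|c'|\leq e^{Kr}|c_0'|\qquad\text{for all }c\in B\,.
\end{equation}

By Lem.~\ref{lem:interpolation}, the second assertion follows once we show, for $1\leq k\leq n$, that
\begin{equation}
\label{eq:induction}
\|h\|_{H^k(d\theta)}\lesssim\|h\|_{H^k(ds)}\qquad\text{for all }c\in B,\ h\in H^k\,.
\end{equation}
For $k=1$ this is immediate from \eqref{eq:speed}. Assume that it holds for some $k$ with $1\leq k<n$. Then along the path
\[
\|u\|_{H^k(d\theta)}\lesssim\|D_s\dot c\|_{H^k(ds)}\leq\|\dot c\|_{H^n(ds)}\leq K|\dot c|_c\,.
\]
By \eqref{eq:linear} and \eqref{eq:algebra}, the continuous function $N(t)=\|c'(t)\|_{H^k(d\theta)}+\|\rho(t)\|_{H^k(d\theta)}$ therefore satisfies
\[
N(t)\leq N(0)+M\int_0^t|\dot c(\tau)|_{c(\tau)}\,N(\tau)\ud\tau\,,
\]
with $M$ independent of the path. Gronwall's inequality gives $N(1)\leq N(0)e^{Mr}$. Thus $|c'|$ is bounded in $H^k(d\theta)$, uniformly for $c\in B$. For $c\in B$ and $h\in H^{k+1}$ we now use \eqref{eq:algebra} and \eqref{eq:induction} once more:
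\[
\|h'\|_{H^k(d\theta)}=\big\||c'|\,D_sh\big\|_{H^k(d\theta)}
\lesssim\|D_sh\|_{H^k(d\theta)}\lesssim\|D_sh\|_{H^k(ds)}\,.
\]
Together with $\|h\|_{L^2(d\theta)}\lesssim\|h\|_{L^2(ds)}$, this is \eqref{eq:induction} for $k+1$.
\end{proof}

\begin{remark}
The metric entered only through the inequality $\|h\|_{H^n(ds)}\leq K|h|_c$ on the ball $B$. The proof thus applies to any continuous metric on $\cI^n$ that satisfies this inequality on each ball, with $K$ depending on the ball. This is the hypothesis $(H_n)$ of \cite[Sect.~3]{Bruveris2015}.
\end{remark}

\section{Metric and Geodesic Completeness}
\label{sec:completeness}

\subsection{Sobolev Curves}

By Prop.~\ref{prop:main} each $G_c$ is coercive, and hence an isomorphism from $H^n$ to its dual. The geodesic equation, that is the Euler--Lagrange equation of $E$, reads
\begin{equation}
\label{eq:geodesic}
\frac{\mathrm d}{\mathrm dt}\,G_c(\dot c,h)=\frac12(D_{c,h}G)(\dot c,\dot c)\qquad\text{for all }h\in H^n\,,
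\end{equation}
where $D_{c,h}G$ is the derivative of $G$ at $c$ in the direction $h$. Inverting $G_c$, we can write it as $\ddot c=\Gamma_c(\dot c,\dot c)$, with $\Gamma_c$ a bounded bilinear map depending smoothly on $c$. Its solutions exist locally, are unique, depend smoothly on the initial data and have $|\dot c|_c$ constant.

The passage from Prop.~\ref{prop:main} to completeness is the standard one; see \cite[Thm.~4.3]{Bruveris2015} and \cite[VIII, Prop.~6.5]{Lang1999}.

\begin{theorem}
\label{thm:complete}
Let $G$ be the metric \eqref{eq:metric}.
\begin{enumerate}
\item The geodesic distance is a complete metric on $\cI^n(S^1,\R^d)$, and it induces the $H^n$-topology.
\item Every geodesic in $\cI^n(S^1,\R^d)$ extends to all of $\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c_1,c_2\in B(c_0,r)$. Their distance can be computed with paths of length less than $2r$, and these stay in $B(c_0,3r)$. Integrating the estimate of Prop.~\ref{prop:main} for this larger ball along such paths gives
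\begin{equation}
\label{eq:lipschitz}
\|c_1-c_2\|_{H^n(d\theta)}\leq C\dist(c_1,c_2)\,.
\end{equation}
Conversely, if $c^j\to c\in\cI^n$ in $H^n$, then the segments from $c^j$ to $c$ show that $\dist(c^j,c)\to0$, because $G$ is bounded near $c$. So $\dist$ separates points and induces the $H^n$-topology.

A Cauchy sequence for $\dist$ eventually lies in a ball, so it converges in $H^n$ by \eqref{eq:lipschitz}. The bound $|c'|\geq C^{-1}$ passes to the limit, which therefore lies in $\cI^n$. This proves (1).

A geodesic defined on $[0,T)$ with $T<\infty$ has constant speed. It thus stays in a ball and, by (1), converges in $\cI^n$ as $t\to T$. Hence $\Gamma_{c(t)}$ is bounded, and $\dot c$ is bounded in $H^n$ by Prop.~\ref{prop:main}. So $\ddot c$ is bounded, $\dot c$ converges as well, and the solution continues beyond $T$. Reversing time completes the proof of (2).
\end{proof}

\subsection{Smooth Curves}

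We write $\cI^\infty=\Imm(S^1,\R^d)$ for the space of smooth immersions. The regularity argument in the next proof goes back to Ebin and Marsden \cite{EM1970}; see also \cite{Bruveris2017}.

\begin{corollary}
\label{cor:smooth}
Let $m>n$ be an integer or $m=\infty$. The geodesic distance of $(\cI^m,G)$ is the restriction of $\dist$, and its metric completion is $\cI^n$. Moreover, $(\cI^m,G)$ is geodesically complete.
\end{corollary}

\begin{proof}
The interior vertices of the polygonal paths in Sect.~\ref{sec:paths} can be chosen smooth. If the endpoints lie in $\cI^m$, then so does the whole polygon. The two distances therefore agree, and $\cI^m$ is dense in the complete space $\cI^n$.

Let $R_\alpha h=h(\cdot+\alpha)$. A function $h\in H^n$ lies in $H^{n+k}$ if and only if $\alpha\mapsto R_\alpha h$ is a $C^k$-map into $H^n$, and then the $k$-th derivative at $0$ is $\p_\theta^kh$. Let $F(t,c_0,h_0)$ be the geodesic with initial data $(c_0,h_0)$. The map $F:\R\times\cI^n\times H^n\to\cI^n$ is smooth, and since $R_\alpha$ is an isometry,
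\[
R_\alpha F(t,c_0,h_0)=F(t,R_\alpha c_0,R_\alpha h_0)\,.
\]
If $c_0,h_0\in H^{n+k}$, the right side is $C^k$ in $\alpha$, and its $\alpha$-derivatives are smooth in $t$. So the geodesic is a smooth map $\R\to\cI^{n+k}$.
\end{proof}

\section{Minimizing Geodesics}
\label{sec:minimizers}

We call $A\subseteq\cI^n$ \emph{sequentially weakly closed} if it contains every curve in $\cI^n$ that is the weak $H^n$-limit of a sequence in $A$. Weakly closed sets, and in particular single points, have this property.

\begin{theorem}
\label{thm:minimizers}
Let $c_0\in\cI^n(S^1,\R^d)$, and let $A$ be a sequentially weakly closed set that meets the connected component of $c_0$. Then there is a geodesic $c:I\to\cI^n$ with $c(0)=c_0$, $c(1)\in A$ and
\[
L(c)=\sqrt{E(c)}=\dist(c_0,c(1))=\dist(c_0,A)\,.
\]
\end{theorem}

\subsection{Semicontinuity of the Energy}

As in \cite{NPV2016,Bruveris2015} we use the direct method. The following lemma takes the place of \cite[Lems.~5.7--5.9]{Bruveris2015}, from which we keep the induction over the number of arc length derivatives.

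\begin{lemma}
\label{lem:lsc}
Let $c^j,c\in H^1(I,\cI^n)$ with $\sup_jE(c^j)<\infty$. Assume that $\p_\theta c^j\to\p_\theta c$ uniformly on $I\times S^1$ and that $\dot c^j\rightharpoonup\dot c$ weakly in $L^2(I\times S^1)$. Then $E(c)\leq\liminf_jE(c^j)$.
\end{lemma}

\begin{proof}
Here $L^2$ stands for $L^2(I\times S^1)$. Set $\rho_j=|\p_\theta c^j|$ and $\rho=|\p_\theta c|$. As $\rho$ is continuous and positive, $\rho_j^\alpha\to\rho^\alpha$ uniformly for each $\alpha\in\R$. Consequently $f_j\rightharpoonup f$ in $L^2$ implies $\rho_j^\alpha f_j\rightharpoonup\rho^\alpha f$ in $L^2$.

For $0\leq k\leq n$ let $g_k^j=(\rho_j^{-1}\p_\theta)^k\dot c^j$ and $g_k=(\rho^{-1}\p_\theta)^k\dot c$. Lemma~\ref{lem:interpolation} gives $\|\rho_j^{1/2}g_k^j\|_{L^2}^2\leq K^2E(c^j)$, so the $g_k^j$ are bounded in $L^2$. We claim that $g_k^j\rightharpoonup g_k$ in $L^2$. For $k=0$ this is assumed. If it holds for some $k<n$, then
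\[
\rho_j\,g_{k+1}^j=\p_\theta g_k^j\longrightarrow\p_\theta g_k=\rho\,g_{k+1}
\]
as distributions. The left side is bounded in $L^2$, so it converges weakly in $L^2$, and multiplying by $\rho_j^{-1}$ proves the claim for $k+1$. Since the norm is weakly lower semicontinuous,
\[
E(c)=\sum_{k=0}^na_k\big\|\rho^{1/2}g_k\big\|_{L^2}^2
\leq\liminf_{j\to\infty}\sum_{k=0}^na_k\big\|\rho_j^{1/2}g_k^j\big\|_{L^2}^2
=\liminf_{j\to\infty}E(c^j)\,.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:minimizers}}

Let $\delta=\dist(c_0,A)<\infty$. By \eqref{eq:inf} there are piecewise smooth paths $c^j$ from $c_0$ to $A$ with $E(c^j)\to\delta^2$. They all lie in one metric ball. By Prop.~\ref{prop:main} we have $|\p_\theta c^j|\geq C^{-1}$, and $\dot c^j$ is bounded in $L^2(I,H^n)$. Since $c^j(0)=c_0$, we may pass to a subsequence with $c^j\rightharpoonup c$ in $H^1(I,H^n)$. Then $\dot c^j\rightharpoonup\dot c$ in $L^2(I\times S^1)$, and $c^j(t)\rightharpoonup c(t)$ in $H^n$ for each $t$. In particular $\p_\theta c^j\to\p_\theta c$ pointwise.

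By Cauchy--Schwarz the maps $c^j:I\to H^n$ are uniformly bounded and uniformly $\frac12$-H\"older. As $H^{n-1}$ embeds into $C^{0,1/2}$, the functions $\p_\theta c^j$ are equicontinuous on $I\times S^1$, so by Arzel\`a--Ascoli they converge uniformly. It follows that $|\p_\theta c|\geq C^{-1}$. Thus $c$ is a path in $\cI^n$ with $c(0)=c_0$ and $c(1)\in A$. By \eqref{eq:inf} and Lem.~\ref{lem:lsc},
\[
\delta\leq\dist(c_0,c(1))\leq L(c)\leq\sqrt{E(c)}\leq\delta\,.
\]

It remains to see that $c$ is a geodesic. It minimizes $E$ among $H^1$-paths with the same endpoints, so it satisfies \eqref{eq:geodesic} in the sense of distributions. Hence $G_c(\dot c,\cdot)$ has a weak derivative in $L^1(I,(H^n)^*)$ and is continuous. Inverting $G_c$ shows that $c$ is $C^1$. In the same way \eqref{eq:geodesic} shows that if $c$ is $C^k$, then it is $C^{k+1}$. So $c$ is a smooth solution of \eqref{eq:geodesic}. \qed

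\section{Shape Space}
\label{sec:shape}

\subsection{Reparametrizations}
\label{sec:quotient}

Let $\cD^n$ be the set of $C^1$-diffeomorphisms $\varphi$ of $S^1$, of either orientation, with $\varphi'\in H^{n-1}$. It is a topological group, it contains the smooth diffeomorphisms $\Diff(S^1)$ as a dense subgroup, and composition $H^n\times\cD^n\to H^n$ is continuous \cite{EM1970,IKT2013}. A change of variables in \eqref{eq:metric} shows that $\cD^n$ acts on $\cI^n$ by isometries. Hence on the shape space $\cB^n=\cI^n/\cD^n$, with projection $\pi$, the function
\begin{equation}
\label{eq:quotient}
\dist_{\cB}(\pi(c_0),\pi(c_1))=\inf_{\varphi\in\cD^n}\dist(c_0,c_1\circ\varphi)
\end{equation}
is well defined and symmetric, and it satisfies the triangle inequality.

Every orbit contains a curve of constant speed, namely $c\circ\psi^{-1}$, where $\psi\in\cD^n$ has $\psi'$ proportional to $|c'|$. If $|c'|\equiv\lambda$, then for all $\varphi\in\cD^n$
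\begin{equation}
\label{eq:phi}
\varphi'=\pm\lambda^{-1}|(c\circ\varphi)'|\,,
\end{equation}
the sign being the orientation of $\varphi$. This formula is used in \cite{Bruveris2015} to improve the regularity of a limiting reparametrization. It also yields the existence of the limit.

\begin{lemma}
\label{lem:orbits}
Each orbit $c\circ\cD^n$ in $\cI^n$ is sequentially weakly closed.
\end{lemma}

\begin{proof}
We may assume $|c'|\equiv\lambda$. Let $c\circ\varphi_j\rightharpoonup\tilde c\in\cI^n$ weakly in $H^n$. By Arzel\`a--Ascoli the sequence converges in $C^1$. Pass to a subsequence along which $\varphi_j(0)$ converges and the orientation is constant. By \eqref{eq:phi} the $\varphi_j$ converge in $C^1$ to a map $\varphi$ of degree $\pm1$ with $\varphi'=\pm\lambda^{-1}|\tilde c'|$. This derivative has no zeros and lies in $H^{n-1}$. Thus $\varphi\in\cD^n$ and $\tilde c=c\circ\varphi$.
\end{proof}

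\subsection{Completeness and Geodesics}

By a minimizing geodesic in $\cB^n$ we mean a map $\gamma:I\to\cB^n$ with $\dist_{\cB}(\gamma(t),\gamma(\tau))=\delta|t-\tau|$ for some finite $\delta\geq0$.

\begin{theorem}
\label{thm:shape}
The function $\dist_{\cB}$ is a complete metric on $\cB^n$, and it induces the quotient topology. For two shapes in the same connected component the infimum in \eqref{eq:quotient} is attained, and the shapes are joined by a minimizing geodesic, which is the projection of a minimizing geodesic in $\cI^n$. In particular $\cB^n$ is a length space.
\end{theorem}

\begin{proof}
Suppose that $\delta=\dist_{\cB}(\pi(c_0),\pi(c_1))$ is finite. By Lem.~\ref{lem:orbits} we can apply Thm.~\ref{thm:minimizers} to $A=c_1\circ\cD^n$. We obtain a geodesic $c$ of constant speed $\delta$ from $c_0$ to some $c_1\circ\varphi$, so the infimum is attained. If $\delta=0$, then $c_0=c_1\circ\varphi$, so $\dist_{\cB}$ separates points. The path $\gamma=\pi\circ c$ satisfies $\dist_{\cB}(\gamma(t),\gamma(\tau))\leq\delta|t-\tau|$, and its endpoints are at distance $\delta$. The triangle inequality forces equality for all $t,\tau$.

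The projection maps $B(c_0,r)$ onto the ball of radius $r$ about $\pi(c_0)$. It is therefore continuous and open for the metric topology, which must then be the quotient topology. The classes of shapes at finite distance from each other are open, and we have just seen that they are path connected. So they are the connected components.

Finally, a Cauchy sequence in $\cB^n$ has a subsequence $(x_j)$ such that the distances $\dist_{\cB}(x_j,x_{j+1})$ are summable. Choose successively $c^j\in\pi^{-1}(x_j)$ with $\dist(c^j,c^{j+1})=\dist_{\cB}(x_j,x_{j+1})$. Then $(c^j)$ converges by Thm.~\ref{thm:complete}. Hence $(x_j)$ converges, and so does the original sequence.
\end{proof}

\begin{corollary}
The metric completion of $\Imm(S^1,\R^d)/\Diff(S^1)$, with the quotient of the geodesic distance, is $\cB^n$.
\end{corollary}

\begin{proof}
The natural map into $\cB^n$ has dense image. It preserves distances by Cor.~\ref{cor:smooth}, the density of $\Diff(S^1)$ in $\cD^n$ and the continuity of composition. To see that it is injective, let $c$ and $c\circ\varphi$ be smooth immersions with $\varphi\in\cD^n$. After a smooth reparametrization $c$ has constant speed, and then $\varphi$ is smooth by \eqref{eq:phi}.
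\end{proof}

\end{document}
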